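# Layer heat potentials are holomorphic in the shape: moving boundaries and the exact domain of holomorphy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalla Riva and Luzzini proved that the boundary integral operators of the heat equation are $C^\infty$ functions of a time-independent $C^{1,\alpha}$ parametrization of the boundary. They suggested that analyticity is unattainable. We prove that the dependence is holomorphic, also for moving boundaries and in Schauder spaces of every order. We determine the maximal domain of holomorphy and obtain an exact formula for the radius of convergence of the shape Taylor series of the single layer operator.

## 1. Introduction

### 1.1 Known results

Dalla Riva and Luzzini [5, Theorem 5.4] consider the pulled-back single layer heat operator $V_\phi$, the operators $V_{l,\phi}$ and $W_{*,\phi}$ associated with its derivatives, and the double layer operator $W_\phi$. They prove that these are $C^\infty$ functions of a time-independent $C^{1,\alpha}$ embedding $\phi$, in operator norm between parabolic Schauder spaces. They write that having only smoothness "seems to be an unavoidable issue", because the heat kernel is not analytic in time. To my knowledge, theirs is still the best result for these operators. The later papers [6–9], the last from July 2026, rely on it and obtain $C^\infty$ dependence.

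For elliptic layer potentials, analyticity goes back to Lanza de Cristoforis and Rossi [14]. Holomorphy near real shapes, including Lipschitz ones, is studied in [10, 12, 16]. For parabolic equations, analyticity of domain-to-solution maps is known in volume formulations; see [11] and its references. Heat potentials on one given moving boundary are studied, for example, in [3, 13].

### 1.2 Setting

Fix $n\ge2$, $m\ge1$, $0<\alpha<1$ and $0<T<\infty$. Let $\Omega\subset\mathbb R^n$ be a bounded connected open set of class $C^{m,\alpha}$ with connected exterior. Put $M=\partial\Omega$ and $\Sigma=[0,T]\times M$. We write $p=(t,x)$, $p'=(\tau,y)$, and $dy$ for surface measure on $M$.

Let $\Lambda^k=C^{\frac{k+\alpha}2;k+\alpha}(\Sigma)$ be the complex parabolic Schauder space. Let $\Lambda^k_0$ be the subspace where $\partial_t^ju(0,\cdot)=0$ for $2j\le k$. We use three Banach spaces of $\mathbb C^n$-valued shapes, with their natural norms:
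$$X_0=C^{m,\alpha}(M)^n\ \subset\ Y=\{\phi\in X:\partial_t\phi\in(\Lambda^{m-1})^n\}\ \subset\ X=(\Lambda^m)^n .$$
Elements of $X_0$ are regarded as independent of $t$. For $m=1$, elements of $X$ need not be differentiable in time.

For $z,w\in\mathbb C^n$ and $s>0$ put
$$z\cdot w=\sum z_iw_i,\qquad q(z)=z\cdot z,\qquad S(s,z)=(4\pi s)^{-n/2}e^{-q(z)/4s}.$$
Let $\mathcal U\subset X$ be the open set of those $\phi$ for which there is $c>0$ with
$$\operatorname{Re}q\big(\phi(t,x)-\phi(t,y)\big)\ge c|x-y|^2\quad\text{for all }t,x,y. \tag{1.1}$$
Note that $\operatorname{Re}q(z)=|\operatorname{Re}z|^2-|\operatorname{Im}z|^2$. A real $\phi\in X$ lies in $\mathcal U$ exactly when each $\phi(t,\cdot)$ is an embedding, and $\phi\in\mathcal U$ implies $\operatorname{Re}\phi\in\mathcal U$.

For $\phi\in\mathcal U$ let $L_p=d_x\phi(p):T_xM\to\mathbb C^n$. In an oriented orthonormal basis $(v_i)$ of $T_xM$, define
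$$g_\phi=(L_pv_i\cdot L_pv_j)_{ij},\qquad N^0_\phi\cdot z=\det(z,L_pv_1,\dots,L_pv_{n-1}).$$
By (1.1), $\operatorname{Re}g_\phi\ge cI$. Set $\sigma_\phi=(\det g_\phi)^{1/2}$. Here we use the holomorphic branch, on symmetric matrices with positive definite real part, that is positive on real matrices.

Set $N_\phi=\varepsilon N^0_\phi$, where $\varepsilon=\pm1$ makes $\varepsilon N^0_{\operatorname{Re}\phi}$ point outward. This is the sign of the nonzero number $\int_M\operatorname{Re}\phi\cdot N^0_{\operatorname{Re}\phi}\,dy$. It is therefore independent of $t$ and locally constant in $\phi$. For real $\phi$, $\sigma_\phi$ is the area element and $N_\phi/\sigma_\phi$ is the outer unit normal.

With $z=\phi(p)-\phi(p')$, define the iterated integrals
$$\begin{aligned}
V_\phi\mu(p)&=\int_0^t\!\!\int_M S(t-\tau,z)\,(\sigma_\phi\mu)(p')\,dy\,d\tau,\\
V_{l,\phi}\mu(p)&=\int_0^t\!\!\int_M \partial_{z_l}S(t-\tau,z)\,(\sigma_\phi\mu)(p')\,dy\,d\tau,\\
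W_\phi\mu(p)&=-\int_0^t\!\!\int_M \nabla S(t-\tau,z)\cdot(N_\phi\mu)(p')\,dy\,d\tau,
\end{aligned}$$
and $W_{*,\phi}=\sigma_\phi^{-1}\sum_l(N_\phi)_lV_{l,\phi}$. Convergence is proved in Section 3. For $m=1$ and real $\phi\in X_0$, these are the operators of [5].

### 1.3 New results

**Theorem 1 (holomorphy).**

(a) The map $\phi\mapsto V_\phi$ is holomorphic from $\mathcal U$ to $\mathcal L(\Lambda_0^{m-1},\Lambda_0^m)$. The maps $\phi\mapsto V_{l,\phi},\,W_{*,\phi},\,W_\phi$ are holomorphic from $\mathcal U$ to $\mathcal L(\Lambda^{m-1}_0)$.

(b) The map $\phi\mapsto W_\phi$ is holomorphic from the open subset $\mathcal U\cap Y$ of $Y$ to $\mathcal L(\Lambda_0^m)$.

Taking $m=1$ and real $\phi\in X_0$ shows that **all four maps of [5, Theorem 5.4] are real analytic, under the same hypotheses and in the same norms.** Proposition 5.2 shows that $Y$ cannot be replaced by $X$ in (b).

The set $\mathcal U$ cannot be enlarged, even if the operator norm is weakened.

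**Theorem 2 (maximality).** Let $\mathcal T$ be any of $V,V_l,W_*,W$. Let $\mathcal O$ be a connected open subset of $X_0$, $Y$ or $X$. Suppose a holomorphic map $\mathcal O\to\mathcal L(\Lambda_0^m,C(\Sigma))$ agrees with $\mathcal T$ on a nonempty open subset of $\mathcal O\cap\mathcal U$. Then $\mathcal O\subset\mathcal U$.

**Theorem 3 (radius of convergence).** Let $\phi_0\in\mathcal U$ and $h\in X$ be real. Write $a=\phi_0(t,x)-\phi_0(t,y)$ and $b=h(t,x)-h(t,y)$. The Taylor series at $0$ of $\lambda\mapsto V_{\phi_0+\lambda h}\in\mathcal L(\Lambda_0^{m-1},\Lambda_0^m)$ has radius of convergence exactly $R$, where
$$R^2=\inf_{(t,x,y):\,b\neq0}\left(\frac{|a|^2}{|b|^2}-\frac{(a\cdot b)^2}{2|b|^4}\right),\qquad\inf\emptyset=\infty .$$

For example, the dilation $h=\phi_0$ gives $R=1/\sqrt2$, although the surface degenerates only at $\lambda=-1$.

**Corollary 4.** Let $m=1$. For every $\phi\in\mathcal U$ and $\lambda\in\mathbb C\setminus\{0\}$, the operator $\lambda+W_{*,\phi}$ is invertible on $\Lambda^0_0$. Hence
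$$\phi\mapsto V_\phi\big(\pm\tfrac12+W_{*,\phi}\big)^{-1}\in\mathcal L(\Lambda^0_0,\Lambda^1_0)$$
is holomorphic on all of $\mathcal U$.

For real $\phi\in X_0$, the jump relations identify these operators with the pulled-back interior and exterior Neumann-to-Dirichlet maps.

We estimate the complexified kernels directly, instead of using the transmission problem of [5]. Three ideas are borrowed:

- Inequalities like (1.1) are used as sufficient conditions in the elliptic theory [10, 12].
- Extracting higher regularity from analytic parameter dependence is in the spirit of Angenent's parameter trick [1].
- We obtain the double layer from a shape derivative of the single layer. This is modelled on the appearance of Calderón commutators as derivatives of the Cauchy integral; cf. [4]. It uses time-dependent perturbations even when $\phi$ is static.

## 2. Preliminaries

**Reduction to smooth $M$.** There is a $C^{m,\alpha}$ diffeomorphism from a $C^\infty$ hypersurface onto $M$. To construct it, mollify a defining function and match the two zero sets along a smooth transversal flow, using the implicit function theorem. This change of variables preserves our spaces, condition (1.1), and the measures $\sigma_\phi dy$ and $N_\phi dy$. So we assume that $M$ is smooth.

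**Norms.** Let $d(p,p')=|t-\tau|^{1/2}+|x-y|$, and write $\dot u=\partial_tu$. Let $Z_1,\dots,Z_n$ be the tangential projections of the coordinate vector fields. The norms of the spaces $\Lambda^k$ are equivalent to
$$\begin{aligned}
\|u\|_0&=\sup|u|+\sup\frac{|u(p)-u(p')|}{d(p,p')^\alpha},\\
\|u\|_1&=\sup|u|+\sum\|Z_iu\|_0+\langle u\rangle,\qquad \langle u\rangle=\sup\frac{|u(t,x)-u(\tau,x)|}{|t-\tau|^{(1+\alpha)/2}},\\
\|u\|_k&=\sup|u|+\sum\|Z_iu\|_{k-1}+\|\dot u\|_{k-2}\qquad(k\ge2).
\end{aligned}$$
Multiplication is continuous in these spaces. By Arzelà–Ascoli, their closed balls are closed under uniform convergence.

**Reduction to the whole time axis.** Let $\hat\Lambda^k$, $\hat Y$ and $\hat{\mathcal U}^m\subset(\hat\Lambda^m)^n$ be defined as above, but on $\mathbb R\times M$. Fix $\chi\in C^\infty(\mathbb R)$ with $\chi=1$ on $(-\infty,T]$ and $\chi=0$ on $[2T,\infty)$. For $\phi\in\hat{\mathcal U}^1$ put
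$$A_\phi f(p)=\int_{-\infty}^t\chi(t-\tau)\int_MS\big(t-\tau,\phi(p)-\phi(p')\big)f(p')\,dy\,d\tau .$$
Define the vector-valued operator $B_\phi$ in the same way, with $\nabla S$ in place of $S$.

Let $\mathcal E$ be extension in $t$ by a reflection of high order followed by a cutoff. It is bounded $\Lambda^k\to\hat\Lambda^k$ for $k\le m$, and $Y\to\hat Y$. If $\phi_0\in\mathcal U$, then $\mathcal E\phi_0$ satisfies (1.1) for $t$ in an open interval $I\supset[0,T]$. Take a smooth $\vartheta:\mathbb R\to I$ that is the identity on $[0,T]$ and constant near $\pm\infty$. Then
$$\phi\mapsto(\mathcal E\phi_0)(\vartheta(t),x)+\mathcal E(\phi-\phi_0)$$
is a continuous affine extension map that sends a neighbourhood of $\phi_0$ into $\hat{\mathcal U}^m$. If $\phi_0\in Y$, it is also continuous from $Y$ to $\hat Y$.

Extend densities in $\Lambda^k_0$ by zero for $t<0$ and by $\mathcal E$ for $t>T$. Dropping the subscript $\phi$, we have on $\Sigma$
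$$V\mu=A(\sigma\mu),\quad (V_l\mu)_l=B(\sigma\mu),\quad W_*\mu=\sigma^{-1}N\cdot B(\sigma\mu),\quad W\mu=-B\cdot(N\mu). \tag{2.1}$$
The right-hand sides vanish for $t\le0$. So it suffices to study them on $\mathbb R\times M$.

**Lemma 2.1.** Let $\mathcal O$ be open in a complex Banach space, let $E$ be a Banach space, and let $F$ be $\hat\Lambda^k$ or $C_b(\mathbb R\times M)$. Let $\Phi:\mathcal O\to\mathcal L(E,F)$ be locally bounded. If $\phi\mapsto(\Phi(\phi)f)(p)$ is holomorphic on complex lines for all $f$ and $p$, then $\Phi$ is holomorphic.

*Proof.* A locally bounded Banach-valued function of one complex variable is holomorphic if its compositions with a separating family of bounded functionals are holomorphic [2, Theorem 3.1]. Apply this to the functionals $\mathcal T\mapsto(\mathcal Tf)(p)$. Finally, a locally bounded map that is holomorphic on complex lines is holomorphic [15, §8]. ∎

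The eigenvalues of $g_\phi$ have real part at least $c$, so $|\det g_\phi|\ge c^{n-1}$. Lemma 2.1 with $E=\mathbb C$ shows that $\sigma_\phi^{\pm1}$ and the components of $N_\phi$ are holomorphic from $\hat{\mathcal U}^m$ to $\hat\Lambda^{m-1}$.

## 3. Kernel estimates

Let $\phi\in\hat{\mathcal U}^1$. Constants implicit in $\lesssim$ depend on $\phi$ only through $c$ in (1.1) and an upper bound for the relevant norm of $\phi$. In particular, they are locally uniform in $\phi$.

The map $\phi$ is Lipschitz with respect to $d$. If $\pi_x$ is the orthogonal projection onto $T_xM$, then
$$|\phi(p')-\phi(p)-L_p\pi_x(y-x)|\lesssim d(p,p')^{1+\alpha}. \tag{3.1}$$

For $j\ge0$ write $r=2^{-j}$ and
$$\chi_j(s)=\chi(4^js)-\chi(4^{j+1}s),\qquad K_j(s,z)=\chi_j(s)S(s,z).$$
Then $\sum_j\chi_j=\chi$ for $s>0$. The kernel $K_j$ is smooth in $s\in\mathbb R$, entire in $z$, and zero unless $T/4\le s/r^2\le2T$.

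Let $H=\partial_s^a\partial_z^\gamma K_j$ and $\ell=2a+|\gamma|$. By scaling,
$$|H(s,z)|\lesssim r^{-n-\ell}(1+|z|/r)^{\ell}e^{-\operatorname{Re}q(z)/4s}.$$
Consequently, for $\xi\ge0$,
$$\operatorname{Re}q(z)\ge c_1\xi^2-C_1r^2,\quad |z|\le C_1(\xi+r)\quad\Longrightarrow\quad|H(s,z)|\lesssim r^{-n-\ell}e^{-c_2\xi^2/r^2}. \tag{3.2}$$
We check the hypothesis using a consequence of Young's inequality:
$$\operatorname{Re}q(u)\ge c\xi^2,\quad|u|\le C\xi\quad\Longrightarrow\quad\operatorname{Re}q(u+v)\ge\tfrac c2\xi^2-C'|v|^2. \tag{3.3}$$

Take $u=\phi(t,x)-\phi(t,y)$ in (3.3). It follows that (3.2) applies, with $\xi=|x-y|$, to $z=\phi(p)+\zeta-\phi(p')$ whenever $|t-\tau|\lesssim r^2$ and $|\zeta|\lesssim r$. Hence, for $|t'-t|\le r^2$, $|\zeta|\lesssim r$ and fixed $\beta\ge0$,
$$\int\big|H\big(t'-\tau,\phi(p)+\zeta-\phi(p')\big)\big|\,d(p,p')^\beta\,dp'\lesssim r^{1-\ell+\beta}, \tag{3.4}$$
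where $dp'=dy\,d\tau$.

Write $H^\phi(p,p')=H(t-\tau,\phi(p)-\phi(p'))$. If $\delta=d(p,\tilde p)\le r$, integrating the derivative in $(t',\zeta)$ along a segment and using (3.4) gives
$$\int|H^\phi(\tilde p,p')-H^\phi(p,p')|\,d(p,p')^\beta\,dp'\lesssim\delta\,r^{-\ell+\beta}. \tag{3.5}$$

**Lemma 3.1 (freezing).** If $|t-\tau|\lesssim r^2$ and $|\zeta|\lesssim r$, then for every $s$,
$$\left|\int_MH\big(s,\phi(p)+\zeta-\phi(p')\big)f(p')\,dy-f(p)\int_{T_xM}H(s,\zeta-L_pw)\,dw\right|\lesssim r^{\alpha-1-\ell}\|f\|_0 .$$

*Proof.* Let $\|f\|_0=1$. For small $\rho>0$, use $w=\pi_x(y-x)$ as coordinate on $M\cap B(x,\rho)$. Its range contains the ball of radius $\rho/2$. Also $|w|\le|y-x|\le2|w|$ and $dy=(1+O(|w|))\,dw$.

By (3.1), $\phi(p')-\phi(p)=L_pw+e$ with
$$|e|\lesssim(|w|+r)^{1+\alpha}\lesssim\rho^\alpha|w|+r,$$
where the constants do not depend on $\rho$. We have $\operatorname{Re}q(L_pw)\ge c|w|^2$. By (3.3), we can therefore fix $\rho$ so small that (3.2) applies, with $\xi=|w|$, to every $z=\zeta-L_pw-\theta e$, $0\le\theta\le1$.

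Now replace $e$ by $0$, $f(p')$ by $f(p)$, and $dy$ by $dw$. The error is at most a constant times
$$\int_{\mathbb R^{n-1}}\Big(r^{-n-\ell-1}(|w|+r)^{1+\alpha}+r^{-n-\ell}(|w|+r)^\alpha\Big)e^{-c_2|w|^2/r^2}dw\lesssim r^{\alpha-1-\ell}.$$
By (3.2), the parts of both integrals outside the coordinate patch are $O(r^k)$ for every $k$. ∎

Define $A_jf(p)=\int K_j^\phi f\,dp'$ and $B_jf(p)=\int(\nabla K_j)^\phi f\,dp'$. For fixed $p$ and $j$, put
$$\begin{aligned}
\Theta(\zeta)&=\int_{\mathbb R}\int_{T_xM}K_j(s,\zeta-L_pw)\,dw\,ds,\\
\mathcal R(t',\zeta)&=\int K_j\big(t'-\tau,\phi(p)+\zeta-\phi(p')\big)f(p')\,dp'-f(p)\Theta(\zeta).
\end{aligned}$$
Integrating Lemma 3.1 in $\tau$, with $s=t'-\tau$, gives
$$|\partial_{t'}^a\partial_\zeta^\gamma\mathcal R|\lesssim r^{1+\alpha-2a-|\gamma|}\|f\|_0\qquad(|t'-t|\le r^2,\ |\zeta|\lesssim r). \tag{3.6}$$

The function $\Theta$ has the following properties:

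- It is even, so $\nabla\Theta(0)=0$.
- It satisfies $\Theta(\zeta+L_pv)=\Theta(\zeta)$ for $v\in T_xM$.
- By (3.2), $|\nabla^2\Theta(\zeta)|\lesssim r^{-1}$ for $|\zeta|\lesssim r$.
- By the complex Gaussian integral, $\Theta(0)=\kappa r/\sigma(p)$, where $\kappa=\int\chi_0(s)(4\pi s)^{-1/2}ds$.

Thus (3.6) yields
$$|A_jf-\kappa rf/\sigma|\lesssim r^{1+\alpha}\|f\|_0,\qquad|B_jf|\lesssim r^\alpha\|f\|_0. \tag{3.7}$$

Lemma 3.1 with $\zeta=0$, and the oddness of $\nabla K_j$, also show that the inner integrals defining $Af$ and $Bf$ are $O((t-\tau)^{-1/2})$ and $O((t-\tau)^{\alpha/2-1})$. So all our iterated integrals converge. Moreover, $Af=\sum A_jf$ and $Bf=\sum B_jf$, uniformly in $p$ and locally uniformly in $\phi$.

## 4. Proof of Theorem 1(a)

We use two summation rules. Both follow by splitting a geometric series at $r=\delta:=d(p,\tilde p)$.

**(S0)** Suppose $|u_j|\lesssim r^\alpha$, and $|u_j(\tilde p)-u_j(p)|\lesssim\delta r^{\alpha-1}$ when $\delta\le r$. Then the partial sums of $\sum u_j$ are bounded in $\hat\Lambda^0$.

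**(S1)** Suppose that, whenever $p$ and $\tilde p$ have the same space component,
$$|u_j(\tilde p)-u_j(p)|\lesssim\begin{cases}\delta r^\alpha,&r<\delta,\\ \delta^2r^{\alpha-1}+\delta^{1+\alpha}r^\alpha,&r\ge\delta.\end{cases}$$
Then the partial sums of $\sum u_j$ are bounded in the seminorm $\langle\cdot\rangle$.

Let $A^J=\sum_{j\le J}A_j$ and $B^J=\sum_{j\le J}B_j$. We write $D$ for the derivative with respect to $\phi$.

**Proposition 4.1.** For every $m\ge1$ and $\phi\in\hat{\mathcal U}^m$, uniformly in $J$,
$$\|A^Jf\|_m+\|B^Jf\|_{m-1}\lesssim\|f\|_{m-1}, \tag{4.1}$$
$$\|DA^J[h]f\|_m+\|DB^J[h]f\|_{m-1}\lesssim\|h\|_m\|f\|_{m-1}. \tag{4.2}$$

*Proof.* The values $A^Jf(p)$ and $B^Jf(p)$ are entire in $\phi$. So, for each $m$, (4.1) implies (4.2) by Lemma 2.1 and Cauchy's estimate.

Let $(\mathcal K,H)$ denote either $(A_j,K_j)$ or $(B_j,\nabla K_j)$. Then
$$D\mathcal K[h]f(p)=\int(\nabla H)^\phi(p,p')\cdot\big(h(p)-h(p')\big)f(p')\,dp'. \tag{4.3}$$
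We prove (4.1) by induction on $m$, normalizing $\|f\|_{m-1}=1$.

*Step 1: $m=1$.* Let $\tilde p=(\tilde t,\tilde x)$ with $\delta\le r$. By (3.1),
$$\zeta:=\phi(\tilde p)-\phi(p)=L_pv+e,\qquad v=\pi_x(\tilde x-x),\quad|e|\lesssim\delta^{1+\alpha}.$$
Since $\nabla\Theta(\zeta)=\nabla\Theta(e)$ and $\nabla\Theta(0)=0$,
$$B_jf(\tilde p)-B_jf(p)=f(p)\nabla\Theta(e)+\nabla\mathcal R(\tilde t,\zeta)-\nabla\mathcal R(t,0).$$
By (3.6), this is $O(\delta^{1+\alpha}r^{-1}+\delta^2r^{\alpha-2}+\delta r^{\alpha-1})=O(\delta r^{\alpha-1})$. With (3.7) and (S0), we get $\|B^Jf\|_0\lesssim1$. Hence $Z_iA^Jf=Z_i\phi\cdot B^Jf$ is bounded in $\hat\Lambda^0$. Also $\sup|A^Jf|\lesssim1$ by (3.7).

It remains to bound $\langle A^Jf\rangle$. Let $\tilde x=x$. If $r<\delta$, then (3.7) gives
$$|A_jf(\tilde p)-A_jf(p)|\lesssim r\delta^\alpha+r^{1+\alpha}\lesssim\delta r^\alpha .$$
If $r\ge\delta$, then $\zeta=e$, and
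$$\begin{aligned}|A_jf(\tilde p)-A_jf(p)|&\le|\Theta(e)-\Theta(0)|+|\mathcal R(\tilde t,e)-\mathcal R(t,0)|\\&\lesssim|e|^2r^{-1}+\delta^2r^{\alpha-1}+|e|r^\alpha\\&\lesssim\delta^2r^{\alpha-1}+\delta^{1+\alpha}r^\alpha .\end{aligned}$$
Now apply (S1).

*Step 2: space derivatives for $m\ge2$.* Let $Z=Z_i$. We have
$$(Z_x+Z_y)H^\phi=(\nabla H)^\phi\cdot\big(Z\phi(p)-Z\phi(p')\big).$$
Integration by parts on $M$ gives
$$Z\mathcal Kf=D\mathcal K[Z\phi]f+\mathcal K(Zf+f\operatorname{div}_MZ).$$
Sum over $j\le J$ and apply (4.1) and (4.2) at level $m-1$. This bounds $\|ZA^Jf\|_{m-1}$ and $\|ZB^Jf\|_{m-2}$.

*Step 3: time regularity for $m=2$.* We must bound $\|\partial_tA^Jf\|_0$ and $\langle B^Jf\rangle$. As in Step 2,
$$\partial_t\mathcal Kf=D\mathcal K[\dot\phi]f+E_Hf,\qquad E_Hf(p)=-\int\partial_\tau\big[H^\phi(p,p')\big]f(p')\,dp'. \tag{4.4}$$
The kernel of $E_H$ is $(\partial_sH)^\phi+(\nabla H)^\phi\cdot\dot\phi(p')$. Its integral in $\tau$ vanishes for each $y$. So in both $E_Hf(p)$ and $E_Hf(\tilde p)$ we may replace $f(\tau,y)$ by $f(\tau,y)-f(t,y)$, which is $O(d(p,p')^{1+\alpha})$. Then (3.4) and (3.5) give
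$$|E_Hf|\lesssim r^{\alpha-\ell},\qquad|E_Hf(\tilde p)-E_Hf(p)|\lesssim\delta r^{\alpha-1-\ell}\quad(\delta\le r). \tag{4.5}$$

For $H=K_j$, rule (S0) bounds $\sum_{j\le J}E_{K_j}f$ in $\hat\Lambda^0$. By (4.3),
$$DA^J[\dot\phi]f=\dot\phi\cdot B^Jf-B^J\cdot(\dot\phi f),$$
which is bounded in $\hat\Lambda^0$ by Step 1. Thus $\|\partial_tA^Jf\|_0\lesssim1$.

For $H=\nabla K_j$, (4.3) and (3.4) give $|DB_j[\dot\phi]f|\lesssim r^{\alpha-1}$. With (4.5), we get $|\partial_tB_jf|\lesssim r^{\alpha-1}$. This gives the hypothesis of (S1) for $r\ge\delta$.

For $r<\delta$ we use translations $u^\delta(t,x)=u(t+\delta^2,x)$. For $\delta\le1$,
$$\|f^\delta-f\|_0\lesssim\delta\|f\|_1,\qquad\|\phi^\delta-\phi\|_1\lesssim\delta\|\phi\|_2. \tag{4.6}$$
Indeed, an increment of $f^\delta-f$ over parabolic distance $\rho$ is $O(\delta^{1+\alpha})$ if $\rho\ge\delta$, and $O(\rho\delta^\alpha)$ if $\rho\le\delta$. Both are $O(\delta\rho^\alpha)$. The same applies to $Z_i\phi$. Finally, a time increment of $\phi^\delta-\phi$ is $O(\min(\delta^2\rho^\alpha,\rho^2\delta^\alpha))=O(\delta\rho^{1+\alpha})$.

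By (3.7), Lemma 2.1 and Cauchy's estimate, the map $\psi\mapsto B_{j,\psi}\in\mathcal L(\hat\Lambda^0,C_b)$ has Lipschitz constant $O(r^\alpha)$ on a $\|\cdot\|_1$-ball about $\phi$. The radius of this ball does not depend on $j$. So for $\delta$ below a fixed $\delta_0$, (4.6) gives
$$|(B_{j,\phi}f)^\delta-B_{j,\phi}f|=|B_{j,\phi^\delta}f^\delta-B_{j,\phi}f|\lesssim\delta r^\alpha .$$
For $\delta\ge\delta_0$ the same bound follows from (3.7). Now (S1) gives $\langle B^Jf\rangle\lesssim1$.

*Step 4: time derivatives for $m\ge3$.* Now $\dot\phi\in(\hat\Lambda^{m-2})^n$ and $\dot f\in\hat\Lambda^{m-3}$. Integrating by parts in (4.4) gives
$$\partial_t\mathcal Kf=D\mathcal K[\dot\phi]f+\mathcal K\dot f .$$
Estimates (4.1) and (4.2) at level $m-2$ bound $\|\partial_tA^Jf\|_{m-2}$ and $\|\partial_tB^Jf\|_{m-3}$. Together with Step 2, this completes the induction. ∎

Let $J\to\infty$. The bound (4.1) passes to $A$ and $B$. The values $Af(p)$ and $Bf(p)$ are locally uniform limits of entire functions of $\phi$. By Lemma 2.1,
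$$A:\hat{\mathcal U}^m\to\mathcal L(\hat\Lambda^{m-1},\hat\Lambda^m)\quad\text{and}\quad B:\hat{\mathcal U}^m\to\mathcal L(\hat\Lambda^{m-1})^n\quad\text{are holomorphic.} \tag{4.7}$$
Theorem 1(a) now follows from (2.1). ∎

## 5. The double layer

Put $\hat W\mu=-B\cdot(N\mu)$ on $\mathbb R\times M$. Summing (4.3) gives $DA[h]f=h\cdot Bf-B\cdot(hf)$. For $\mu\in\hat\Lambda^m$ take $h=\mu\mathbf e_l$ and $f=N_l$, where $(\mathbf e_l)$ is the standard basis. Summing over $l$, we obtain
$$\hat W\mu=\mu\,\hat W1+\sum_{l=1}^nDA[\mu\mathbf e_l]N_l. \tag{5.1}$$
By (4.7), the last sum, as an operator acting on $\mu$, is holomorphic from $\hat{\mathcal U}^m$ to $\mathcal L(\hat\Lambda^m)$. It remains to study $\hat W1$.

Let $P(s,z)=\int_0^{z_1}S(s,\xi,z_2,\dots,z_n)\,d\xi$, which is entire in $z$. Define $Q_\phi(p)=\Gamma_\phi(t,\phi(p))$, where
$$\Gamma_\phi(t,z)=\int\chi'(t-\tau)\,P\big(t-\tau,z-\phi(p')\big)N_1(p')\,dp' .$$
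Since $\chi'$ is supported in $[T,2T]$, every derivative of $\Gamma_\phi$ in $(t,z)$ is bounded for bounded $z$, locally uniformly in $\phi$. So $Q:\hat{\mathcal U}^m\to\hat\Lambda^m$ is locally bounded, and it is holomorphic by Lemma 2.1.

**Lemma 5.1.** For $\phi\in\hat{\mathcal U}^m\cap\hat Y$,
$$\hat W1=-\tfrac12+Q_\phi+A(\dot\phi\cdot N). \tag{5.2}$$

*Proof.* First let $\phi$ be real. It is $C^1$ in $(t,x)$. Let $\Omega_\tau$ be the bounded domain enclosed by $\phi(\tau,M)$. For $\tau<t$ put
$$u(\tau)=\int_{\Omega_\tau}S(t-\tau,\phi(p)-\xi)\,d\xi .$$
The transport formula, the heat equation and the divergence theorem give
$$u'(\tau)=\int_M\Big((\nabla S)^\phi(p,p')\cdot N(p')+S^\phi(p,p')\,(\dot\phi\cdot N)(p')\Big)dy .$$

Since $\partial\Omega_t$ is $C^1$, we have $\int_{\Omega_t}S(s,\phi(p)-\xi)\,d\xi\to\frac12$ as $s\downarrow0$. By the transport formula and the Gaussian bound, replacing $\Omega_t$ by $\Omega_{t-s}$ changes this integral by $O(s\cdot s^{-1/2})$. Thus $u(t^-)=\frac12$.

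Multiply $u'$ by $\chi(t-\tau)$ and integrate by parts:
$$-\hat W1(p)+A(\dot\phi\cdot N)(p)=\tfrac12+\int\chi'(t-\tau)u(\tau)\,d\tau .$$
The divergence theorem gives $u(\tau)=-\int_MP^\phi N_1\,dy$. So the last integral equals $-Q_\phi(p)$, and (5.2) holds for real $\phi$.

For complex $\phi$, consider the open set of $\lambda\in\mathbb C$ with $\operatorname{Re}\phi+\lambda\operatorname{Im}\phi\in\hat{\mathcal U}^m$. It contains the segment $[0,i]$. At each point $p$, both sides of (5.2) are holomorphic in $\lambda$, and they agree for small real $\lambda$. Hence they agree at $\lambda=i$. ∎

*Proof of Theorem 1(b).* The map $\phi\mapsto\dot\phi\cdot N$ is holomorphic from $\hat{\mathcal U}^m\cap\hat Y$ to $\hat\Lambda^{m-1}$. By (4.7) and (5.2), $\hat W1$ is holomorphic with values in $\hat\Lambda^m$. Now use (5.1) and (2.1). ∎

**Proposition 5.2.** Let $M$ be smooth and $\phi_0(t,x)=x$. The derivative $h\mapsto DW_{\phi_0}[h]\in\mathcal L(\Lambda^m_0)$, defined on $Y$, is unbounded for the norm of $X$. In particular, Theorem 1(b) is false with $X$ in place of $Y$.

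*Proof.* The functions $h_\omega=\omega^{-(m+\alpha)/2}e^{i\omega t}N_{\phi_0}$, $\omega\ge1$, are bounded in $\|\cdot\|_m$. Fix a smooth $\mu\in\Lambda^m_0$ equal to $1$ for $t\ge T/2$.

Substitute (5.2) into (5.1). Every term except $\mu A(\dot\phi\cdot N)$ is holomorphic on $\hat{\mathcal U}^m$. Therefore, in $\Lambda^m$,
$$DW_{\phi_0}[h_\omega]\mu=i\omega^{1-(m+\alpha)/2}e^{i\omega t}\,\eta(\omega,x)\,\mu+O(1),$$
where
$$\eta(\omega,x)=\int_0^\infty e^{-i\omega s}\chi(s)\int_MS(s,x-y)\,dy\,ds .$$

Put $b_j(s)=\int_MK_j(s,x-y)\,dy-\chi_j(s)(4\pi s)^{-1/2}$. Lemma 3.1 gives $|b_j|\lesssim r^{\alpha-1}$ and $|b_j'|\lesssim r^{\alpha-3}$. So the Fourier transform of $b_j$ is $O(\min(r^{1+\alpha},\omega^{-1}r^{\alpha-1}))$. Summing over $j$,
$$\eta=\tfrac12(i\omega)^{-1/2}+O(\omega^{-(1+\alpha)/2}).$$
Taking the $C^{(m+\alpha)/2}[T/2,T]$ norm at a fixed $x$ gives $\|DW_{\phi_0}[h_\omega]\mu\|_m\gtrsim\omega^{1/2}$ for large $\omega$. ∎

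## 6. Maximality and the radius of convergence

With $z=\phi(p)-\phi(p')$, the kernel of $\mathcal T_\phi$ has the form
$$(t-\tau)^{-\iota}S(t-\tau,z)\,\beta_\phi(p,p').$$
The table lists $\iota$, the amplitude $\beta_\phi$, and a polynomial factor $\varpi_\phi$ of the amplitude.

| $\mathcal T$ | $\iota$ | $\beta_\phi$ | $\varpi_\phi$ |
|---|---|---|---|
| $V$ | $0$ | $\sigma(p')$ | $1$ |
| $V_l$ | $1$ | $-\frac12\varpi_\phi\,\sigma(p')$ | $z_l$ |
| $W_*$ | $1$ | $-\frac\varepsilon2\varpi_\phi\,\sigma(p')/\sigma(p)$ | $z\cdot N^0(p)$ |
| $W$ | $1$ | $\frac\varepsilon2\varpi_\phi$ | $z\cdot N^0(p')$ |

Given $p_0=(t_0,x_0)$ and $p_0'=(t_0,y_0)$, with $0<t_0\le T$ and $x_0\ne y_0$, define a continuous polynomial on $X$ by
$$\Pi(\phi)=\varpi_\phi(p_0,p_0')\,\det g_\phi(p_0)\,\det g_\phi(p'_0).$$

**Lemma 6.1.** Let $\phi_\lambda=\phi_0+\lambda h$ with $\phi_0\in\mathcal U$ and $h\in X$. Let $G\subset\mathbb C$ be a connected open set containing $0$. Suppose that $\Pi(\phi_\lambda)\not\equiv0$ and that, for some $\lambda_1\in G$,
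$$\operatorname{Re}q\big(\phi_{\lambda_1}(p_0)-\phi_{\lambda_1}(p_0')\big)<0 .$$
Then the germ at $0$ of $\lambda\mapsto\mathcal T_{\phi_\lambda}$ has no holomorphic extension $G\to\mathcal L(\Lambda_0^m,C(\Sigma))$.

*Proof.* Suppose $\tilde{\mathcal T}_\lambda$ is an extension. Moving $\lambda_1$ slightly, we may assume that $\psi=\phi_{\lambda_1}$ satisfies $\Pi(\psi)\ne0$.

The polynomial $\lambda\mapsto\det g_{\phi_\lambda}(p_0)\det g_{\phi_\lambda}(p_0')$ is nonzero at $0$ and at $\lambda_1$. Choose a simply connected domain $G'\Subset G$ that contains both points and whose closure avoids the zeros. For $p'$ in a small neighbourhood of $\{p_0,p_0'\}$, the function $\det g_{\phi_\lambda}(p')$ has no zero in $G'$. So $\sigma_{\phi_\lambda}(p')$ continues holomorphically to $G'$, continuously in $p'$. Keeping $\varepsilon=\varepsilon(\phi_0)$, the amplitude $\beta$ continues as well, and $\beta_\psi(p_0,p_0')\neq0$.

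Let $\mu$ be smooth, with support close to $p_0'$ and contained in $\{0<\tau<t_0\}$. On this support the heat kernel is entire in $\lambda$. The identity theorem on $G'$ gives
$$\tilde{\mathcal T}_{\lambda_1}\mu(p_0)=\int(t_0-\tau)^{-\iota}S\big(t_0-\tau,\psi(p_0)-\psi(p')\big)\beta_\psi(p_0,p')\mu(p')\,dp'. \tag{6.1}$$

For small $s>0$, choose a smooth $\mu_s\ge0$ with integral $1$, supported in
$$|\tau-(t_0-s)|+|y-y_0|\le s^4,$$
such that $\|\mu_s\|_m\le s^{-C}$. Recall that $\psi$ is Lipschitz with respect to $d$. So on the support of $\mu_s$, the exponent
$$-\frac{q(\psi(p_0)-\psi(p'))}{4(t_0-\tau)}$$
differs by $O(s)$ from its value at $p'=(t_0-s,y_0)$. That value has real part at least $c_3/s$, with $c_3>0$.

Hence the kernel in (6.1) equals its value at $(t_0-s,y_0)$ times $1+o(1)$, uniformly on the support. It follows that $|\tilde{\mathcal T}_{\lambda_1}\mu_s(p_0)|\gtrsim e^{c_3/s}$. This contradicts the boundedness of $\tilde{\mathcal T}_{\lambda_1}$. ∎

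*Proof of Theorem 2.* Suppose $\mathcal O\not\subset\mathcal U$. The given map agrees with $\mathcal T$ on some component $\mathcal O_1$ of $\mathcal O\cap\mathcal U$. Since $\mathcal O$ is connected, $\mathcal O_1$ has a boundary point $\phi_*\in\mathcal O$. Necessarily $\phi_*\notin\mathcal U$. Let $\mathcal B\subset\mathcal O$ be an open ball centred at $\phi_*$.

Since (1.1) fails for $\phi_*$, there are $t_k$ and $x_k\ne y_k$ such that
$$\frac{x_k-y_k}{|x_k-y_k|}\to v,\qquad\frac{\phi_*(t_k,x_k)-\phi_*(t_k,y_k)}{|x_k-y_k|}\to z,\qquad\operatorname{Re}q(z)\le0 .$$
Choose a real unit vector $u$ with $\operatorname{Im}z=|\operatorname{Im}z|u$. For small $\eta>0$, the shape $\psi=\phi_*+i\eta(v\cdot x)u$ lies in $\mathcal B$. Its difference quotients tend to $z+i\eta u$, and $\operatorname{Re}q(z+i\eta u)<0$. So there are $p_0,p_0'$ as above with
$$\operatorname{Re}q\big(\psi(p_0)-\psi(p_0')\big)<0 .$$
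Continuity lets us take $t_0>0$.

The polynomial $\Pi$ is not identically zero on $X_0$, because the values and differentials of a smooth map at $x_0$ and $y_0$ can be prescribed freely. After a small perturbation, we may therefore also assume $\Pi(\psi)\ne0$.

Take $\phi_0\in\mathcal B\cap\mathcal O_1$ and $h=\psi-\phi_0$. Lemma 6.1, with the convex set $G=\{\lambda:\phi_\lambda\in\mathcal B\}$ and $\lambda_1=1$, gives a contradiction. ∎

*Proof of Theorem 3.* For $\lambda=\xi+i\eta$ we have $\operatorname{Re}q(a+\lambda b)=|a+\xi b|^2-\eta^2|b|^2$. So, for $b\ne0$,
$$\min\{|\lambda|^2:\operatorname{Re}q(a+\lambda b)\le0\}=\min_{\xi\in\mathbb R}\left(\xi^2+\frac{|a+\xi b|^2}{|b|^2}\right)=\frac{|a|^2}{|b|^2}-\frac{(a\cdot b)^2}{2|b|^4}. \tag{6.2}$$
This is at least $|a|^2/(2|b|^2)$, so $R>0$. If $b\equiv0$, then every $\phi_0+\lambda h$ lies in $\mathcal U$ and the map is entire. Assume now that $R<\infty$.

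Let $|\lambda|<R$ and choose $\theta\in(|\lambda|/R,1)$. Since $|\xi+i\eta/\theta|<R$, (6.2) gives $|\eta||b|\le\theta|a+\xi b|$. Since $R|b|\le|a|$, we also have $|a+\xi b|\ge(1-\theta)|a|$. Therefore
$$\operatorname{Re}q(a+\lambda b)\ge(1-\theta^2)(1-\theta)^2|a|^2,$$
and $\phi_0+\lambda h\in\mathcal U$. By Theorem 1, the radius of convergence is at least $R$.

Conversely, let $G$ be an open disc about $0$ of radius greater than $R$. By (6.2), it contains a point $\lambda_1$ with $\operatorname{Re}q(a+\lambda_1b)\le0$ at some $(t_0,x_0,y_0)$ where $b\neq0$. Increasing $|\operatorname{Im}\lambda_1|$ slightly makes the inequality strict, and we may then take $t_0>0$. For $\mathcal T=V$ we have $\Pi(\phi_0)\ne0$. By Lemma 6.1, the Taylor series cannot converge on $G$. ∎

## 7. Proof of Corollary 4

It suffices to treat $\mathcal N=\sigma W_*\sigma^{-1}=\sum_j\mathcal N_j$, where $\mathcal N_jf=N\cdot B_jf$. We have
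$$N(p)\cdot\nabla K_j(s,z)=-\tfrac12\big(N(p)\cdot z\big)\,s^{-1}K_j(s,z).$$
The kernel $s^{-1}K_j$ satisfies (3.2), (3.4) and (3.5) with $\ell=2$. Also $N(p)\cdot L_pv=0$ for $v\in T_xM$, so (3.1) gives
$$|N(p)\cdot(\phi(p)-\phi(p'))|\lesssim d(p,p')^{1+\alpha}. \tag{7.1}$$

Let $C_0$ be the space of continuous functions on $\Sigma$ that vanish at $t=0$. Extend its elements constantly in time outside $[0,T]$. By (7.1) and (3.2), $\mathcal N$ acts on $C_0$, and
$$\sup_M|\mathcal Nf(t,\cdot)|\lesssim\int_0^t(t-\tau)^{\alpha/2-1}\sup_M|f(\tau,\cdot)|\,d\tau .$$
Iterating gives $\|\mathcal N^k\|_{\mathcal L(C_0)}\le C^k/\Gamma(1+k\alpha/2)$. So $\lambda+\mathcal N$ is invertible on $C_0$ for every $\lambda\ne0$.

Next, (7.1) and (3.4) give $|\mathcal N_jf|\lesssim r^\alpha\sup|f|$. For $\delta=d(p,\tilde p)\le r$, write
$$\mathcal N_jf(\tilde p)-\mathcal N_jf(p)=\big(N(\tilde p)-N(p)\big)\cdot B_jf(\tilde p)+N(p)\cdot\big(B_jf(\tilde p)-B_jf(p)\big).$$
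Apply (7.1) at both $p'$ and $\tilde p$, together with (3.4) and (3.5). This gives
$$|\mathcal N_jf(\tilde p)-\mathcal N_jf(p)|\lesssim\delta^\alpha\sup|B_jf|+\delta r^{\alpha-1}\sup|f| .$$

We sum this estimate in two cases.

- If $f\in C_0$, then $|B_jf|\lesssim\sup|f|$ by (3.4). So $\mathcal Nf$ has modulus of continuity $O(\delta^\alpha\log(2/\delta))$ for $\delta\le1$. In particular, it is Hölder continuous of exponent $\alpha/2$ with respect to $d$.
- If $f\in C_0$ is Hölder continuous of exponent $\alpha/2$, then (3.7) with $\alpha/2$ in place of $\alpha$ gives $|B_jf|=O(r^{\alpha/2})$. So $\mathcal Nf\in\Lambda^0_0$.

Now let $u\in\Lambda^0_0$, and let $f\in C_0$ be the unique solution of $\lambda f=u-\mathcal Nf$. Applying the two cases in turn gives $f\in\Lambda_0^0$. Thus $\lambda+W_{*,\phi}$ is a bounded bijection of $\Lambda_0^0$. The holomorphy statement follows from Theorem 1 and the holomorphy of operator inversion. ∎
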